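\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm,tikz-cd,hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{rmk}[equation]{Remark}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Cor}{\mathrm{Cor}}
\newcommand{\smtr}{\mathrm{SmProj}^{\mathrm{tr}}}
\newcommand{\comptr}{\mathrm{Comp}^{\mathrm{tr}}}
\newcommand{\spantr}{\mathrm{Span}^{\mathrm{tr}}}
\newcommand{\SH}{\mathrm{SH}}
\newcommand{\iHom}{\underline{\mathrm{Hom}}}

\title[Compactly supported extensions in arbitrary characteristic]{A descent principle for compactly supported extensions in arbitrary characteristic}
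\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Over a field of characteristic zero, an invariant of smooth compact varieties that satisfies descent for blowups extends uniquely to a compactly supported cohomology theory of all varieties. We prove such an extension theorem over an arbitrary field, for invariants of smooth projective varieties with transfers and with the exponential characteristic inverted. Neither resolution of singularities nor homotopy invariance is assumed, and the values may lie in any idempotent complete stable $\infty$-category. The proof combines a moving lemma for finite correspondences with a principalisation theorem on ruled varieties. We also show that the statement without extra hypotheses is false over every imperfect field.
\end{abstract}

\maketitle

\section{Introduction}

A compactly supported cohomology theory comes with a long exact sequence
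\begin{equation}\label{eq:les}
\cdots\to H^n_c(U)\to H^n_c(X)\to H^n_c(Z)\to H^{n+1}_c(U)\to\cdots
\end{equation}
for every open subvariety $U\subseteq X$ with complement $Z$. Many invariants are at first defined only for smooth projective varieties. Which of them extend to all varieties so that \eqref{eq:les} holds, and is the extension unique? Consider a cartesian square of varieties
\begin{equation}\label{eq:square}
\begin{tikzcd}
E \arrow[r]\arrow[d] & Y\arrow[d]\\
Z \arrow[r] & X
\end{tikzcd}
\end{equation}
in which $Z\to X$ is a closed immersion and $Y\to X$ is proper and an isomorphism over $X\setminus Z$. This is an \emph{abstract blowup square}. It is a \emph{blowup square} if $X$ and $Z$ are smooth and $Y=\mathrm{Bl}_ZX$. A functor with values in a stable $\infty$-category can only extend if it satisfies \emph{descent for blowups}, that is, if it sends blowup squares to pullbacks.

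In characteristic zero this condition is also sufficient. The result goes back to Guill\'en and Navarro Aznar \cite{GN}, and Kuijper \cite[Theorem 1.2]{Ku} proved it as an equivalence of $\infty$-categories. Hironaka's theorems enter twice. They provide enough smooth varieties, and they dominate every modification of a smooth variety by blowups with smooth centres. In characteristic $p$, alterations are a familiar substitute for the first use. They do not replace the second, since an alteration need not have anything to do with the squares on which descent is assumed. In this paper we get around the second use.

\subsection{Main result}
Let $k$ be a field of exponential characteristic $p$, and put $\Lambda=\mathbb{Z}[1/p]$. Following \cite{Ku}, let $\mathrm{Span}$ be the category of varieties in which a morphism $X\dashrightarrow Y$ is a proper map to $Y$ from an open subvariety of $X$. It contains the categories $\mathrm{SmProj}$ and $\mathrm{Comp}$ of smooth projective and of compact varieties. Allowing multivalued morphisms with coefficients in $\Lambda$ gives additive categories
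\[\smtr\subseteq\comptr\subseteq\spantr,\]
see Section \ref{sec:transfers}. The morphisms in the first two are the usual finite correspondences. A contravariant functor has the \emph{localisation property} if it sends $Z\to X\dashrightarrow U$ to a fibre sequence whenever $U\subseteq X$ is open with complement $Z$.

\begin{thm}\label{thm:intro}
Let $k$ be any field and $\C$ an idempotent complete stable $\infty$-category. Consider the $\infty$-categories of additive functors
\begin{itemize}
\item[(A)] $(\smtr)^\op\to\C$ that satisfy descent for blowups,
\item[(B)] $(\comptr)^\op\to\C$ that satisfy descent for abstract blowups,
\item[(C)] $(\spantr)^\op\to\C$ that have the localisation property.
\end{itemize}
The restriction functors $\textup{(C)}\to\textup{(B)}\to\textup{(A)}$ are equivalences.
\end{thm}

Compared with \cite[Theorem 1.2]{Ku}, we remove the hypothesis on the characteristic and the assumption that $\C$ is complete and cocomplete. In return we assume transfers and invert $p$. Our category (A) also involves only smooth projective varieties, rather than all smooth compact ones. One would most like to have Kuijper's statement itself over every field, but that is false.

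\begin{prop}\label{prop:intro}
Let $k$ be imperfect. There is a non-zero functor $\mathrm{Comp}^\op\to\SH(k)$ that satisfies descent for abstract blowups and vanishes on all smooth compact varieties.
\end{prop}

Over perfect fields of positive characteristic we do not decide Kuijper's original statement, nor Theorem \ref{thm:intro} with integral coefficients. Remark \ref{rmk:perfect} describes one obstacle.

\begin{rmk}
Murayama \cite{Mu} has extended the criterion of \cite{GN} to many kinds of spaces, using weak factorisation, and Kuijper \cite{Ku2} has given a lax monoidal version of her theorem. In both, the passage from smooth to singular spaces is made in characteristic zero.

The closest results in characteristic $p$ that we know concern motives. Bondarko \cite{Bo} showed that Chow motives generate Voevodsky's geometric motives after inverting $p$. Kelly \cite[Theorem 5.3.1]{Ke} showed that, after inverting $p$, a cdh-locally trivial presheaf with transfers has a Nisnevich-locally acyclic Suslin complex. Our Theorem \ref{thm:vanishing} is an analogue of Kelly's theorem in which descent for blowups replaces both $\mathbb{A}^1$-invariance and Nisnevich descent. Annala and Pstr\k{a}gowski \cite{AP} do not invert $p$, but they work with $\mathrm{kgl}$-linear theories and with motives that are built from smooth projective varieties.

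A functor in (A) need not factor through motives. For instance, the dual of the group of zero-cycles on $X$ lies in (A), and it distinguishes the points $0$ and $\infty$ of $\PP^1$.
\end{rmk}

\subsection{Outline of the argument}
Formal arguments reduce Theorem \ref{thm:intro} to a vanishing theorem. Let $G$ be a presheaf of spectra with transfers on smooth projective varieties, localised at a prime $\ell\neq p$ and satisfying descent for blowups. If every class in $G$ is killed by an alteration of degree prime to $\ell$, then $G=0$.

There are two geometric ingredients. First, an ideal on $B\times\PP^1$ can be principalised by blowups with smooth centres, once the base $B$ has been altered (Section \ref{section:ruled}). By induction this handles projective spaces. Second, for an alteration $Y\to X$ of a smooth projective variety of dimension $d$, a multiple of $\id_X$ is a sum of finite correspondences that factor through $Y$ or through $\PP^{d+1}$ (Section \ref{section:moving}). This reduces the general case to projective space, so that we never have to principalise an ideal on $X$.

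Section \ref{sec:transfers} sets up the categories. We prove the vanishing theorem in Section \ref{section:vanishing}, and Theorem \ref{thm:intro} and Proposition \ref{prop:intro} in Section \ref{section:main}. Section \ref{section:applications} contains applications.

\subsection{Conventions}
Varieties are reduced, separated and of finite type over $k$, and fibre products of varieties carry the reduced structure unless we speak of schemes. Compact means proper over $k$. The letter $\ell$ denotes a prime different from $p$, and snc stands for strict normal crossings. A \emph{presheaf} on an additive category is a contravariant additive functor to spectra.

\section{Categories with transfers}\label{sec:transfers}

We use the relative cycles of Suslin and Voevodsky \cite{SV}.

\begin{defn}
For varieties $X$ and $Y$, let $\Cor(X,Y)\subseteq z_{\mathrm{equi}}(X\times Y/X,0)\otimes\Lambda$ consist of the cycles whose support is proper over $Y$. These are the morphisms of $\spantr$. Composition is the correspondence product of \cite[Section 3.7]{SV} followed by pushforward along the projection, which is proper on the support. The categories $\smtr$ and $\comptr$ are the full subcategories on smooth projective and on compact varieties.
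\end{defn}

Direct sums are disjoint unions, and taking graphs gives a functor $\mathrm{Span}\to\spantr$. We need the following standard facts; see \cite[Sections 3.3--3.7 and 4.2]{SV} and \cite[Sections 8 and 9]{CD}.
\begin{itemize}
\item[(T1)] If $X$ is connected, smooth and projective, then $\Cor(X,Y)$ is the free $\Lambda$-module on the integral closed subschemes of $X\times Y$ that are quasi-finite and dominant over $X$. In particular an element is determined by its generic fibre. Precomposition with a morphism of smooth projective varieties is the pullback of intersection theory. Postcomposition with a proper map is pushforward, and postcomposition with $Y\dashrightarrow U$ is restriction to the open subvariety $U$.
\item[(T2)] Let $f\colon Y\to T$ and $q\colon X\to T$ be morphisms of compact varieties. A $T$-morphism to $Y$ from a scheme that is finite flat of degree $e$ over $X$ defines $\gamma\in\Cor(X,Y)$ with $f\circ\gamma=e\cdot q$.
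\item[(T3)] A finite universal homeomorphism $X'\to X$ induces a bijection $\Cor(X,Y)\to\Cor(X',Y)$. For an algebraic extension $k'/k$, the module $\Cor_{k'}(X_{k'},Y_{k'})$ is the colimit of the $\Cor_k(X_{k''},Y)$ over the finite subextensions $k''$.
\end{itemize}

Now let $k$ be perfect. An \emph{$\ell'$-alteration} of an integral compact variety $X$ is a generically finite surjection $Y\to X$ of degree prime to $\ell$, with $Y$ connected, smooth and projective.

\begin{thm}[Gabber, {\cite[Theorem 2.1]{IT}}]\label{thm:gabber}
For every proper closed subset of $X$ there is an $\ell'$-alteration of $X$ on which its preimage is the support of an snc divisor.
\end{thm}

We also use the flattening theorem \cite[Th\'eor\`eme 5.2.2]{RG}: the strict transform of an $X$-scheme of finite type becomes flat after blowing up a suitable non-zero ideal on $X$.

\begin{lem}\label{lem:extend}
Let $X$ be connected, smooth and projective, $T$ a variety, and $\alpha$ a zero-cycle on $T_{k(X)}$. There is an $\ell'$-alteration $X'\to X$ such that the pullback of $\alpha$ is the generic fibre of an element of $\Cor(X',T)$.
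\end{lem}
\begin{proof}
Flatten the closures in $X\times T$ of the points of $\alpha$, and apply Theorem \ref{thm:gabber} to the resulting blowup of $X$. The pullbacks of the flattened closures are flat and quasi-finite over $X'$, so (T1) applies.
\end{proof}

\section{Principalisation on ruled varieties}\label{section:ruled}

In this section $k$ is infinite and perfect. By a point we mean a $\bar k$-point, and by its local ring we mean the completed local ring of the base change to $\bar k$.

\begin{defn}
A \emph{simple blowup} is the blowup of a smooth projective variety along a smooth centre of codimension two that is contained in a smooth divisor.
\end{defn}

\begin{thm}\label{thm:ruled}
Let $B$ be connected, smooth and projective, and let $I$ be a non-zero ideal on $B\times\PP^1$. There are an $\ell'$-alteration $B'\to B$ and a composite of simple blowups $X\to B'\times\PP^1$ such that $I\cO_X$ is invertible.
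\end{thm}

We prove this after four lemmas. As in Jung's method and in de Jong's work \cite{dJ}, we split a divisor into sections over a cover of $B$ and then separate the sections. The degree of the cover may be divisible by $\ell$, so we have to bring the resulting blowups back down to $B\times\PP^1$.

The first lemma is a variant of Goward's algorithm \cite{Go}. For a non-zero ideal $J$ on a smooth variety, write $J^\circ$ for $J$ divided by its divisorial part.

\begin{lem}\label{lem:goward}
Let $X$ be smooth and projective, $\partial$ an snc divisor and $J$ an ideal. Suppose that at each point $J$ has the same integral closure as an ideal $(\mu,\nu)$, where $\mu$ is a monomial in the equations of the branches of $\partial$, and $\nu$ is a monomial in these and at most one further regular parameter $x$. Then $J$ becomes invertible after finitely many simple blowups. Each centre is an irreducible component of the current $V(J^\circ)$, and the preimage of $\partial$ remains an snc divisor.
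\end{lem}
\begin{proof}
Locally $J^\circ$ has the same integral closure as $(\mu^\circ,\nu^\circ)$, where $\mu^\circ$ and $\nu^\circ$ are coprime monomials. Each branch of $V(J^\circ)$ is therefore cut out by one parameter dividing $\mu^\circ$ and one dividing $\nu^\circ$. Let $W$ be an irreducible component of $V(J^\circ)$. It lies in a component $\Delta$ of $\partial$. If it lies in a second component, it is a stratum of $\partial$. If not, each branch of $W$ is $\Delta\cap\{x=0\}$, so there is only one branch at each point. In both cases $W$ is smooth and has normal crossings with $\partial$. Blowing it up is a simple blowup and preserves the hypotheses.

Write $W$ locally as $\{\xi=\eta=0\}$, where $\xi$ and $\eta$ have exponents $a\geq c$ in $\mu^\circ\nu^\circ$. The pair $(a,c)$ depends only on $W$, because $c$ and $ac$ are the order and the multiplicity of $J^\circ$ along $W$. Blow up a component whose pair is lexicographically maximal. In the new coprime monomials the exceptional parameter occurs only on the side of $\xi$, with exponent $a-c$. So there are no new components if $a=c$. If $a>c$, a new component has exponents $a-c$ and $c'$, where $c'$ is the exponent of a parameter $\eta'$ on the side of $\eta$. Since $\{\xi=\eta'=0\}$ was a branch of $V(J^\circ)$, maximality gives $c'\leq c<a$. Thus $W$ is replaced by components with smaller pairs, and the process stops.
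\end{proof}

\begin{lem}\label{lem:cover}
Let $D\subset B\times\PP^1$ be an effective divisor. After replacing $B$ by an $\ell'$-alteration and $D$ by its preimage, there are an snc divisor $\partial\subset B$, a power $m$ of $\ell$, a finite Galois cover $\tilde B\to B$ with group $H$, and sections $\sigma_1,\dots,\sigma_n$ of $\tilde B\times\PP^1\to\tilde B$ permuted by $H$, such that:
\begin{itemize}
\item[(i)] each local ring of $\tilde B$ is obtained from that of $B$ by adjoining $m$-th roots $w_1,\dots,w_s$ of the equations of the branches of $\partial$;
\item[(ii)] over $B\setminus\partial$ the sections are disjoint, and their union is the preimage of the support of $D$.
\end{itemize}
\end{lem}
\begin{proof}
Let $K=k(B)$. Choose a finite normal extension of $K$ over which the $n$ geometric points of the generic fibre of $D$ are rational. Let $K'$ be the fixed field of an $\ell$-Sylow subgroup of its automorphism group, and let $m$ be the order of that subgroup. Then $[K':K]$ is prime to $\ell$. The $n$ points form an \'etale subscheme of $\PP^1_{K'}$, and hence a $K'$-point of $\mathrm{Sym}^n\PP^1$. Take a projective model of $K'$ that maps to $B$ and to $\mathrm{Sym}^n\PP^1$, and apply Theorem \ref{thm:gabber}. After replacing $B$, we have an snc divisor $\partial$ and a divisor $D^h\subset B\times\PP^1$ finite over $B$. Over $B\setminus\partial$ it is \'etale and has the same support as $D$. The degree of its splitting field divides $m$.

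Now use Kawamata's covering construction \cite{Ka}. Fix a sufficiently ample divisor $A$. For each component $\Delta$ of $\partial$ choose general members $\Theta_{\Delta,1},\dots,\Theta_{\Delta,\dim B}$ of $|mA-\Delta|$. Adding all of them to $\partial$ keeps it snc. Let $\tilde B$ be the normalisation of $B$ in the field generated by the splitting field of $D^h$, the $m$-th roots of unity, and $m$-th roots of rational functions with divisors $\Delta+\Theta_{\Delta,j}-mA$. A point of $\Delta$ misses at least one $\Theta_{\Delta,j}$. So locally these roots generate the extension described in (i), and by Abhyankar's lemma that extension already splits $D^h$. Since $D^h$ is finite over $B$ and $\tilde B$ is normal, the components of its pullback are sections.
\end{proof}

By (i), $\tilde B$ is smooth, and so is the reduced preimage of each component of $\partial$.

\begin{lem}\label{lem:separate}
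There is a sequence of $H$-equivariant blowups $T_N\to\dots\to T_0=\tilde B\times\PP^1$ with the following properties. The centre $Z_i\subset T_i$ lies in the smooth locus of $T_i\to\tilde B$, and is locally defined by a relative coordinate and one of the $w_j$. The $\sigma_a$ lift to disjoint sections in the smooth locus of $T_N\to\tilde B$.
\end{lem}
\begin{proof}
Suppose that $T_i$ has been constructed and that the $\sigma_a$ lift to sections in the smooth locus of $T_i\to\tilde B$. For $a\neq b$ let $C_{ab}$ be the divisor on $\tilde B$ along which $\sigma_a=\sigma_b$. It lies over $\partial$.

If three sections $\sigma_a,\sigma_b,\sigma_c$ pass through a common point, then locally one of $C_{ab}$ and $C_{ac}$ contains the other. Indeed, in terms of a relative coordinate the three divisors have equations $\sigma_a-\sigma_b$, $\sigma_a-\sigma_c$ and $\sigma_b-\sigma_c$, each a unit times a monomial in the $w_j$. If neither of the first two monomials divided the other, the difference of the first two equations could not have this form.

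For an irreducible divisor $\Delta$ lying over $\partial$, group the indices into clusters according to whether the sections agree on $\Delta$. If the sections are not yet disjoint, choose $\Delta$ and a cluster $A$ on it with $|A|\geq2$ maximal. Put $Z=\sigma_a(\Delta)$ for $a\in A$. We claim that $\sigma_c$ misses $Z$ for $c\notin A$. Suppose that it meets $Z$. Since $C_{ac}$ does not contain $\Delta$, near that point we have $C_{ac}\leq C_{ab}$ for all $b\in A\setminus\{a\}$. A component of $C_{ac}$ then has a cluster containing $A\cup\{c\}$, which contradicts maximality.

The translates of $Z$ under $H$ are therefore equal or disjoint; here we also use that distinct translates of $\Delta$ are disjoint. Let $Z_i$ be their union. After blowing it up, the sections again lie in the smooth locus. The divisor $\sum C_{ab}$ has strictly decreased, so the process stops.
\end{proof}

Let $y$ be a point at which $T_i\to\tilde B$ is smooth, with local ring $R_y$ and stabiliser $H_y$. The group $H_y$ is a subgroup of $\mu_m^s$. It acts diagonally on $w=(w_1,\dots,w_s)$ and fixes the remaining coordinates $v$ of $\tilde B$. The local ring of $T_i/H$ at the image of $y$ is $R_y^{H_y}$.

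\begin{defn}
An \emph{axis} at $y$ is an eigenvector $x$ of $H_y$ with $R_y=\bar k[[w,v,x]]$. A birational morphism $X\to T_i/H$ is \emph{monomial for $x$} if its base change to $R_y^{H_y}$ is the normalised blowup of an ideal generated by invariant monomials in $w$ and $x$.
\end{defn}

This condition depends only on the ideal $(x)$. As $H_y$ is diagonalisable, every $H_y$-stable formal section through $y$ is defined by an axis. If $X$ is smooth and monomial for $x$, then over $R_y^{H_y}$ it is the base change of a smooth toric variety times an affine space. The toric boundary consists of the preimage of $\partial$ and the strict transform of $\{x=0\}$.

\begin{lem}\label{lem:descend}
For each $i$ there is a composite of simple blowups $X_i\to B\times\PP^1$ such that the preimage of $\partial$ is an snc divisor, and $X_i\dashrightarrow T_i/H$ is a morphism that is monomial for every axis.
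\end{lem}
\begin{proof}
Take $X_0=B\times\PP^1=T_0/H$, and suppose that $X_i$ is given. Let $I_Z$ be the ideal of $Z_i$, and let $J=(I_Z^m)^H$, an ideal on $T_i/H$. Let $y\in Z_i$. The ideal $I_ZR_y$ is $H_y$-stable and contains a relative coordinate. It therefore contains an axis $x$, and after renumbering it equals $(w_1,x)$. For \emph{every} such $x$, the ideal $JR_y^{H_y}$ is generated by monomials in $w$ and $x$, and has the same integral closure as $(w_1^m,x^m)$.

Since $X_i$ is monomial for $x$, Lemma \ref{lem:goward} applies to $J\cO_{X_i}$. Let $X_{i+1}\to X_i$ be the resulting composite of simple blowups. It is an isomorphism away from the image of $Z_i$. Over $R_y^{H_y}$ its centres are unions of components of the zero loci of monomial ideals, so they are unions of toric strata. Hence
\begin{itemize}
\item[($*$)] $X_{i+1}\to T_i/H$ is monomial for every axis $x\in I_ZR_y$.
\end{itemize}
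Let $\tilde X$ be the normalisation of $X_{i+1}$ in the function field of $T_i$. Locally on $\tilde X$ one of $w_1^m$ and $x^m$ divides the other, so $I_Z\cO_{\tilde X}$ is invertible by normality. The resulting map $\tilde X\to T_{i+1}$ is equivariant and induces a morphism $X_{i+1}\to T_{i+1}/H$.

We show that this morphism is monomial for a given axis at a point $y'$ of $T_{i+1}$. Let $y\in T_i$ be the image of $y'$. If $y\notin Z_i$, nothing has changed. Otherwise choose $x$ as in $(*)$, and let $M\subseteq R_y^{H_y}$ be a monomial ideal whose normalised blowup gives $X_{i+1}$. Since $X_{i+1}$ dominates $T_{i+1}/H$, its base change to $R_{y'}^{H_{y'}}$ is the normalised blowup of $MR_{y'}^{H_{y'}}$. Since $T_{i+1}\to\tilde B$ is smooth at $y'$, this point lies in the chart with relative coordinate $x/w_1$. There are two cases.

Suppose that $H_{y'}=H_y$. The given axis defines a stable formal section $x/w_1=\psi(w,v)$. Its image $x=w_1\psi$ is a stable formal section through $y$, defined by an axis in $I_ZR_y$. By $(*)$ we may take this axis for $x$ from the start. Then $x/w_1$ generates the same ideal as the given axis, and monomials in $w$ and $x$ are monomials in $w$ and $x/w_1$.

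Suppose that $H_{y'}\neq H_y$. The point $x/w_1=0$ over $y$ is fixed by $H_y$, so the eigenvector $x/w_1$ is a unit at $y'$. It is therefore invariant under $H_{y'}$. Hence $MR_{y'}^{H_{y'}}$ is generated by invariant monomials in $w$ alone, and the morphism is monomial for every axis at $y'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ruled}]
Write $I=\sum_{j=1}^r\cO(-D_j)$ with effective divisors $D_j$, and apply the preceding lemmas to $D=\sum D_j$. At a point $y$ of a section $\sigma_a\subset T_N$, that section is the only one through $y$. So it is $H_y$-stable and defined by an axis. By Lemma \ref{lem:descend}, the preimage of $\partial$ and the strict transform of the horizontal part of $D$ together form an snc divisor on $X_N$. This divisor supports the pullbacks of all the $D_j$. Lemma \ref{lem:goward} now makes $\cO(-D_1)+\cO(-D_2)$ invertible, and we conclude by induction on $r$.
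\end{proof}

We also record a classical fact about elementary transformations.

\begin{lem}\label{lem:elementary}
Let $Z$ be smooth and projective, and let $P\to Z$ be a $\PP^1$-bundle with a section. Then $P$ and $Z\times\PP^1$ are connected by a zigzag of simple blowups.
\end{lem}
\begin{proof}
Let $\mathcal{E}$ be a bundle of rank two, and let $\mathcal{E}'$ be the kernel of a surjection from $\mathcal{E}$ to a line bundle on a smooth divisor. Then $\PP(\mathcal{E})$ and $\PP(\mathcal{E}')$ have a common simple blowup, centred on sections over that divisor.

Write $P=\PP(\mathcal{E})$ with $0\to\mathcal{L}\to\mathcal{E}\to\cO\to0$. Choose a smooth, sufficiently ample divisor $D_1$, so that $H^1(\mathcal{L}(D_1))=0$ and $\mathcal{L}(D_1)\cong\cO(D_2)$ with $D_2$ smooth. The kernel of $\mathcal{E}\to\cO_{D_1}$ is then $\mathcal{L}\otimes(\cO\oplus\cO(-D_2))$, and $\cO\oplus\cO(-D_2)$ is the kernel of a surjection $\cO^2\to\cO_{D_2}$.
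\end{proof}

\section{Moving the diagonal}\label{section:moving}

We continue to assume that $k$ is infinite and perfect. Let $f\colon Y\to X$ be a generically finite surjection between connected smooth projective varieties of dimension $d\geq1$, and put $P=\PP^{d+1}$. Call $\beta\in\Cor(P,X)$ \emph{liftable} if its generic fibre is the pushforward along $f$ of a zero-cycle on $Y_{k(P)}$.

\begin{prop}\label{prop:moving}
There are $\rho\in\Cor(X,Y)$, finitely many morphisms $i_j\colon X\to P$ and liftable $\beta_j\in\Cor(P,X)$ such that
\[\deg(f)\cdot\id_X=f\circ\rho+\sum_j\beta_j\circ i_j.\]
\end{prop}

The proof uses residual intersections, as in Chow's moving lemma and its refinement by Friedlander and Lawson \cite{FL}. The difference is that we obtain an equality of cycles rather than a rational equivalence. We begin with a Bertini lemma.

\begin{lem}\label{lem:bertini}
Let $W$ be a projective variety of dimension $d$, let $\Gamma\subset P\times W$ be a closed subscheme, and let $\mathcal{L}$ be very ample on $P\times W$. For $n\gg0$, let $V$ be the zero scheme of $d$ general sections of $I_\Gamma\otimes\mathcal{L}^n$. Then $V\setminus\Gamma$ is quasi-finite over $P$.
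\end{lem}
\begin{proof}
We may work over $\bar k$. Let $I_\Gamma\otimes\mathcal{L}^{n_0}$ be globally generated, and write $n=n_0+e$. Let $C\not\subset\Gamma$ be an integral subvariety of positive dimension. Multiplying a section that is non-zero on $C$ by forms of degree $e$, we see that vanishing on $C$ imposes more than $e$ conditions on $H^0(I_\Gamma\otimes\mathcal{L}^n)$.

Fix $z\in P$. If the fibre of $V\setminus\Gamma$ over $z$ is infinite, then some section $s_j$ vanishes on a positive-dimensional component of the fibre of $\{s_1=\dots=s_{j-1}=0\}\setminus\Gamma$. This is a condition of codimension greater than $e$ on $(s_1,\dots,s_d)$. For $e\geq\dim P$, a general tuple satisfies it for no $z$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:moving}]
Let $\mathcal{I}\subseteq\Cor(X,X)$ be the subgroup of elements that have the form of the right-hand side. Consider triples $(W,g,h)$, where $W$ is an integral projective variety of dimension $d$, the map $g\colon W\to X$ is surjective, and $h\colon W\to Y$ has the following property: every curve in $W_{\bar k}$ contracted by $g$ is contracted by $fh$. Then the image of $(g,fh)$ is finite over $X$, and
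\[\gamma(W)=(g,fh)_*[W]\in\Cor(X,X).\]
The triple $(Y,f,\id)$ gives $\deg(f)\cdot\id_X$. So it suffices to show that $\gamma(W)\in\mathcal{I}$ for all triples. Let $S(W)\subset W$ be the closed set where $g$ is not quasi-finite. We use induction on its dimension. If it is empty, then $(g,h)_*[W]\in\Cor(X,Y)$ and its composite with $f$ is $\gamma(W)$.

In general let $\Sigma\subset W$ consist of the generic points of $W$ and of $S(W)$. Choose a finite morphism $i\colon X\to P$ that is a closed immersion over a neighbourhood of $ig(\Sigma)$. A general linear projection has this property. Indeed, its centre has codimension $d+2$, so it misses $X$, as well as the tangent spaces and the cones of secants at finitely many given geometric points.

Let $\Gamma\subset P\times W$ be the graph of $ig$. Its scheme-theoretic preimage in $X\times W$ is $X\times_PW$. This is finite over $W$, and over a neighbourhood of $\Sigma$ it equals the graph $\Gamma_g$ of $g$. Since $X$ is smooth, $\Gamma_g$ is locally cut out by $d$ equations. Choose $V$ as in Lemma \ref{lem:bertini}, and let $V_X\subset X\times W$ be its scheme-theoretic preimage. As the sections are general, we may also assume that
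\begin{equation}\label{eq:near}
V_X=\Gamma_g\quad\text{near the points }(g(s),s),\ s\in\Sigma.
\end{equation}

Every component of $V$ has dimension at least $d+1$, while $\dim\Gamma=d$. So $V$ has pure dimension $d+1$ and all its components dominate $P$. Let $[V]$ be the intersection cycle of the $d$ sections. A curve contracted by $V\to P$ lies in $\Gamma$. Its image in $W$ is contracted by $ig$, hence by $g$, hence by $fh$. Therefore the image of $V$ in $P\times X$ is finite over $P$, and
\[\beta=(\id\times fh)_*[V]\in\Cor(P,X).\]
This correspondence is liftable by construction.

Every component of $V_X$ has dimension at least $d$. One that lies in $X\times_PW$ dominates $W$, so it is $\Gamma_g$. The other components $W_j$ are generically quasi-finite over $X$, so they have dimension $d$ and dominate $X$. By \eqref{eq:near}, the intersection cycle of the pulled-back sections is $[\Gamma_g]+\sum m_j[W_j]$ for some integers $m_j$. Refined pullback along $i$ commutes with proper pushforward and with the localised top Chern class of the sections \cite[Sections 6.2, 6.6 and 14.1]{Fu}. All supports have the expected dimension, so we get an equality of cycles
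\[\beta\circ i=\gamma(W)+\sum_jm_j\gamma(W_j).\]
Here $W_j$ is equipped with its projection to $X$ and with the composite $W_j\to W\to Y$.

A curve contracted by $W_j\to X$ lies in $X\times_PW$, and its image in $W$ is a curve contracted by $g$. So $W_j$ is again a triple of the required kind, and $S(W_j)\subseteq X\times_PS(W)$. By \eqref{eq:near}, $S(W_j)$ contains no point over a generic point of $S(W)$. Hence $\dim S(W_j)<\dim S(W)$. By induction $\gamma(W_j)\in\mathcal{I}$, and so $\gamma(W)\in\mathcal{I}$.
\end{proof}

\section{Locally trivial presheaves}\label{section:vanishing}

Let $k$ be perfect and fix $\ell$. A presheaf $G$ on $\smtr$ is \emph{excisive} if it satisfies descent for blowups, and \emph{$\ell$-local} if its homotopy groups are $\mathbb{Z}_{(\ell)}$-modules.

\begin{defn}
For $X$ connected, a class $a\in\pi_*G(X)$ is \emph{locally zero} if it vanishes on some $\ell'$-alteration of $X$. The presheaf $G$ is \emph{locally trivial} if all its classes are locally zero.
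\end{defn}

Since $\ell'$-alterations compose, locally trivial presheaves are closed under shifts, cofibres and direct sums. If $X'\to X$ is birational, then by Theorem \ref{thm:gabber} a class on $X$ is locally zero if and only if its pullback to $X'$ is.

\begin{thm}\label{thm:vanishing}
An excisive, $\ell$-local and locally trivial presheaf on $\smtr$ is zero.
\end{thm}

Write $G'$ for the presheaf $G(-\times\PP^1)$. It is excisive if $G$ is. In the next two lemmas $k$ is infinite and $G$ is $\ell$-local.

\begin{lem}\label{lem:fibre}
Suppose that $G$ inverts simple blowups of varieties of dimension $\dim B+1$. If $a\in\pi_*G(B\times\PP^1)$ is locally zero, then it is locally zero as a class in $\pi_*G'(B)$.
\end{lem}
\begin{proof}
Let $f\colon Y\to B\times\PP^1$ be an $\ell'$-alteration with $f^*a=0$. Let $I$ be an ideal whose blowup flattens $f$, and choose $X\to B'\times\PP^1$ as in Theorem \ref{thm:ruled}. The map $q\colon X\to B\times\PP^1$ factors through the blowup of $I$, over which the strict transform of $Y$ is finite flat of degree $\deg(f)$. By (T2) there is $\gamma\in\Cor(X,Y)$ with $f\circ\gamma=\deg(f)\cdot q$. Hence $q^*a=0$. Since $G(B'\times\PP^1)\to G(X)$ is an equivalence, $a$ vanishes in $\pi_*G'(B')$.
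\end{proof}

\begin{lem}\label{lem:projective}
Suppose that $G$ is excisive and inverts simple blowups of varieties of dimension $N$. Then every locally zero class in $\pi_*G(\PP^N)$ is zero.
\end{lem}
\begin{proof}
We use induction on $N$, for all $G$ at once. For $N=0$ an $\ell'$-alteration is finite flat, and the claim follows from (T2).

Let $N\geq1$, and let $Q$ be the blowup of a rational point of $\PP^N$. It is a $\PP^1$-bundle over $\PP^{N-1}$ with the exceptional divisor $E$ as a section. So $G(Q)\to G(E)$ is split surjective, and by excision $\pi_*G(\PP^N)$ injects into $\pi_*G(Q)\oplus\pi_*G(\mathrm{pt})$. The point lifts to $Q$, so it injects into $\pi_*G(Q)$. Lemma \ref{lem:elementary} identifies $G(Q)$ with $G(\PP^{N-1}\times\PP^1)$, preserving locally zero classes.

By Lemma \ref{lem:fibre}, a locally zero class on $\PP^N$ therefore maps to a locally zero class in $\pi_*G'(\PP^{N-1})$. The presheaf $G'$ inverts simple blowups in dimension $N-1$, so this class is zero by induction.
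\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:vanishing}]
Assume first that $k$ is infinite. We prove the following by induction on $d$, for all excisive $\ell$-local $G$: if all classes on varieties of dimension at most $d$ are locally zero, then $G$ vanishes on these varieties. For $d=0$ this follows from (T2).

Let $d\geq1$. By induction $G$ vanishes in dimension at most $d-1$. By excision it inverts simple blowups in dimension at most $d$. Lemma \ref{lem:fibre} shows that all classes of $G'$ in dimension at most $d-1$ are locally zero. Applying the induction hypothesis to $G'$ gives $G(Z\times\PP^1)=0$ whenever $\dim Z\leq d-1$. By Lemma \ref{lem:elementary}, $G$ then vanishes on every $\PP^1$-bundle with a section over such a $Z$.

Consider a simple blowup in dimension $d+1$. Its centre has dimension $d-1$ and lies in a smooth divisor, so the exceptional divisor is a $\PP^1$-bundle with a section. Thus $G$ vanishes on both, and it inverts the blowup. By Lemma \ref{lem:projective}, locally zero classes on $P=\PP^{d+1}$ are zero.

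Now let $\dim X=d$, and let $a\in\pi_*G(X)$ vanish on the $\ell'$-alteration $f\colon Y\to X$. Let $\beta\in\Cor(P,X)$ be liftable. By Lemma \ref{lem:extend} and (T1), there are an $\ell'$-alteration $q\colon P'\to P$ and $\tilde\beta\in\Cor(P',Y)$ with $\beta\circ q=f\circ\tilde\beta$. So $\beta^*a$ is locally zero, and hence zero. Proposition \ref{prop:moving} gives
\[\deg(f)\cdot a=\rho^*f^*a+\sum_ji_j^*\beta_j^*a=0.\]
Therefore $a=0$, and the induction is complete.

If $k$ is finite, let $k_\infty$ be the union of its extensions of degree prime to $\ell$. Let $G_\infty$ be the left Kan extension of $G$ along base change to $k_\infty$. For $X$ defined over a finite subextension $k'$, (T3) gives
\[G_\infty(X\otimes_{k'}k_\infty)=\operatorname*{colim}_{k''}G(X\otimes_{k'}k''),\]
where $k''$ runs over the finite extensions of $k'$ in $k_\infty$. So $G_\infty$ is excisive, $\ell$-local and locally trivial, and hence zero. By (T2) the transition maps are injective on homotopy groups, so $G=0$.
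\end{proof}

\section{Main result}\label{section:main}

Let $\X$ be one of $\smtr$, $\comptr$ and $\spantr$. Its \emph{distinguished squares} are respectively the blowup squares, the abstract blowup squares, and the squares with $\emptyset$ in one corner formed by the sequences $Z\to X\dashrightarrow U$. Let $\D(\X)$ be the $\infty$-category of presheaves that send distinguished squares to pullbacks.

In an abstract blowup square we have $Y\setminus E\cong X\setminus Z$. So, as in \cite{Ku}, the localisation property implies descent for abstract blowups, and the restriction functors below are defined.

\begin{thm}\label{thm:main}
Over any field, restriction induces equivalences
\[\D(\spantr)\xrightarrow{\sim}\D(\comptr)\xrightarrow{\sim}\D(\smtr).\]
\end{thm}
\begin{proof}
By Lemma \ref{lem:perfect} we may assume that $k$ is perfect. For $\X=\comptr$ and $\X=\spantr$, restriction $\D(\X)\to\D(\smtr)$ is conservative by Lemma \ref{lem:conservative} and has a fully faithful left adjoint by Lemma \ref{lem:faithful}. So it is an equivalence.
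\end{proof}

Write $h_X$ for the Eilenberg--Mac Lane presheaf $\Cor(-,X)$. These objects compactly generate the presheaves on $\X$. For a distinguished square $Q$, let $K_Q$ be the total cofibre of the corresponding square of presheaves $h_X$. Then $\D(\X)$ is the right orthogonal of the compact objects $K_Q$. Its inclusion has a left adjoint $L$, and the fibre of $F\to LF$ lies in the localising subcategory generated by the $K_Q$.

\begin{proof}[Proof of Theorem \ref{thm:intro}]
The $\infty$-category $K^b(\X)$ of bounded complexes is the universal stable $\infty$-category receiving an additive functor from $\X$ \cite[Section 7.4]{BCKW}. Its Ind-completion is the $\infty$-category of presheaves. By \cite{Ne}, the subcategory $\D(\X)^\omega$ of compact objects is the idempotent completion of the quotient of $K^b(\X)$ by the $K_Q$. So (A), (B) and (C) are the $\infty$-categories of exact functors $(\D(\X)^\omega)^\op\to\C$. The left adjoints of the equivalences in Theorem \ref{thm:main} send $Lh_X$ to $Lh_X$, and they restrict to equivalences on compact objects.
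\end{proof}

\begin{lem}\label{lem:perfect}
Let $k'$ be the perfect closure of $k$. For each of the three categories, base change to $k'$ is an equivalence. Up to isomorphism, the distinguished squares over $k'$ are the images of those over $k$.
\end{lem}
\begin{proof}
Base change is fully faithful by (T3), and it preserves distinguished squares. For a variety $X$ over $k'$, the relative Frobenius $X\to X^{(p^n)}$ is a finite universal homeomorphism. It is an isomorphism in $\spantr$ by (T3) and the Yoneda lemma, and it is natural in morphisms of $\mathrm{Span}$. Every object and every distinguished square is defined over $k^{1/p^n}$ for some $n$, and then its $n$-th Frobenius twist is defined over $k$.
\end{proof}

\begin{lem}\label{lem:conservative}
Let $k$ be perfect. If $F$ in $\D(\comptr)$ or $\D(\spantr)$ vanishes on smooth projective varieties, then $F=0$.
\end{lem}
\begin{proof}
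By Nagata's compactification theorem and the localisation property, it suffices to show that $F(X)=0$ for $X$ compact. We use induction on $d=\dim X$. By descent and induction we may assume that $X$ is integral, and $F$ inverts birational morphisms between integral compact varieties of dimension $d$.

Let $Y\to X$ be an $\ell'$-alteration. Flattening gives birational morphisms $X'\to X$ and $Y'\to Y$ with $Y'\to X'$ finite flat of degree $e$ prime to $\ell$. Then $F(Y')\simeq F(Y)=0$. By (T2), $e$ annihilates $\pi_*F(X')\cong\pi_*F(X)$. This holds for all $\ell\neq p$, and these groups are $\Lambda$-modules, so they vanish.
\end{proof}

\begin{lem}\label{lem:faithful}
Let $k$ be perfect and let $\X$ be $\comptr$ or $\spantr$. Restriction $\D(\X)\to\D(\smtr)$ has a fully faithful left adjoint.
\end{lem}
\begin{proof}
Let $\iota\colon\smtr\to\X$ be the inclusion. On presheaves, $\iota^*$ preserves colimits and has a fully faithful left adjoint $\iota_!$. The left adjoint in question is $L\iota_!$. For $F\in\D(\smtr)$, let $G$ be the fibre of the unit
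\[F\simeq\iota^*\iota_!F\to\iota^*L\iota_!F.\]
It is excisive, and it lies in the localising subcategory generated by the $\iota^*K_Q$. We claim that these generators are locally trivial for every $\ell$.

Let $Z\subseteq T$ be closed with complement $U$. For $X$ smooth and projective, (T1) shows that
\[0\to\Cor(X,Z)\to\Cor(X,T)\to\Cor(X,U)\]
is exact. By Lemma \ref{lem:extend}, every element of $\Cor(X,U)$ comes from $T$ after an $\ell'$-alteration of $X$. So the map from the cofibre of $h_Z\to h_T$ to $\Cor(-,U)$ has locally trivial cofibre on $\smtr$. This proves the claim for $\spantr$. For an abstract blowup square, apply it to the closed immersions $E\to Y$ and $Z\to X$, which have the same complement.

Hence $G_{(\ell)}$ is excisive, $\ell$-local and locally trivial. By Theorem \ref{thm:vanishing} it vanishes for every $\ell\neq p$, so $G=0$.
\end{proof}

We end this section with the counterexample. For a compact variety with structure map $f$, put $M(X)=f_*\mathbf{1}_X\in\SH(k)$. By the six functor formalism \cite{Ay,CD}, $M$ satisfies descent for abstract blowups, $M(X)\otimes M(Y)\simeq M(X\times Y)$, and $M(X)$ is dualisable if $X$ is smooth. So for all $A,B\in\SH(k)$ the functor
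\begin{equation}\label{eq:test}
F_{A,B}(X)=\mathrm{fib}\bigl(M(X)\otimes\iHom(A,B)\to\iHom(A,M(X)\otimes B)\bigr)
\end{equation}
satisfies descent for abstract blowups and vanishes on smooth compact varieties.

\begin{proof}[Proof of Proposition \ref{prop:intro}]
Let $k'/k$ be purely inseparable of degree $p$, and put $A=M(\operatorname{Spec}k')$. Since $(k'\otimes_kk')_{\mathrm{red}}=k'$, the algebra $A$ is idempotent. Let $B$ be the fibre of $\mathbf{1}\to A$. Then $A\otimes B=0$, and $\iHom(A,B)$ is an $A$-module. Therefore
\[F_{A,B}(\operatorname{Spec}k')\simeq\iHom(A,B).\]
If this were zero, the boundary map $A\to B[1]$ would vanish and $\mathbf{1}\to A$ would have a section. Tensor with the spectrum $\mathrm{KGL}$, which represents homotopy $K$-theory \cite{Ci}. It would follow that $K_1(k)\to K_1(k')$ is surjective. But this map is the inclusion of $k^\times$ in $k'^\times$.
\end{proof}

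\begin{rmk}\label{rmk:perfect}
Suppose that the statement of \cite[Theorem 1.2]{Ku} holds over a perfect field $k$ of positive characteristic. Then all the functors \eqref{eq:test} vanish. Taking $A=M(X)$ and $B=\mathbf{1}$ shows that $M(X)$ is dualisable for every compact $X$. As far as we know this is open without inverting $p$. A closely related conjecture is stated in \cite{ASS}.
\end{rmk}

\section{Applications}\label{section:applications}

Let $k$ be any field. For $F$ in (A), write $F_c$ for its extension to $\spantr$.

\subsection{Modifications and compactifications}
The following consequence mentions only smooth varieties. In characteristic zero one would prove it by principalisation or weak factorisation.

\begin{cor}
Let $F$ be in \textup{(A)}.
\begin{itemize}
\item[(i)] $F$ sends every abstract blowup square of smooth projective varieties to a pullback.
\item[(ii)] Let $X$ be smooth and projective, and let $D_1\cup\dots\cup D_r$ be an snc divisor with smooth strata and with complement $U$. The total fibre of the cube $S\mapsto F(\bigcap_{j\in S}D_j)$, for $S\subseteq\{1,\dots,r\}$, depends only on $U$.
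\end{itemize}
\end{cor}
\begin{proof}
Part (i) holds because $F_c$ satisfies descent for abstract blowups. By the localisation property and induction on $r$, the total fibre in (ii) is $F_c(U)$.
\end{proof}

\subsection{The weight complex}
Let $\mathbf{M}$ be the category of contravariant effective Chow motives with coefficients in $\Lambda$. A finite correspondence has a class in the Chow group, so we get an additive functor $(\smtr)^\op\to K^b(\mathbf{M})$. By Manin's blowup formula \cite{Ma} it lies in (A). The target is idempotent complete, so Theorem \ref{thm:intro} extends this functor uniquely to
\[W\colon(\spantr)^\op\to K^b(\mathbf{M})\]
with the localisation property. A weight complex of this kind was constructed by Gillet and Soul\'e \cite{GS} in characteristic zero, and by Bondarko \cite{Bo} in characteristic $p$ by means of Voevodsky's motives. The construction here needs only the blowup formula, and it characterises $W$ uniquely.

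\subsection{Weight filtrations}
Let $F$ in (A) take values in the derived $\infty$-category of a ring. Suppose that for every blowup square the maps $H^nF(Y)\oplus H^nF(Z)\to H^nF(E)$ are surjective. Then the long exact sequences of blowup squares break into short exact sequences, so each truncation $\tau^{\leq n}F$ lies in (A). By Theorem \ref{thm:intro},
\[W_nF_c=(\tau^{\leq n}F)_c\]
is the unique filtration of $F_c$ by functors in (C) that restricts to the canonical filtration on smooth projective varieties. This extends the construction of weight filtrations in \cite{Ku} to arbitrary characteristic for theories with transfers and with $p$ inverted.

\end{document}
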